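# A short proof of the non-vanishing of symmetric cube $L$-functions at level 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffstein, Jung and Lee proved that infinitely many Maass–Hecke cusp forms of level $3$ over $\mathbb Q(\sqrt{-3})$ have a non-zero symmetric cube central value. We give a short proof. A twisted average of $|\theta|^2$ over a group of order $27$, where $\theta$ is the cubic theta function, is automatically cuspidal. It decays too slowly along one vertical line to be a finite sum of Maass cusp forms. The period criterion of Ginzburg, Jiang and Rallis then gives the theorem.

## 1. Introduction

Let $\omega=e^{2\pi i/3}$, $\mathcal O=\mathbb Z[\omega]$ and $\lambda=1+2\omega=\sqrt{-3}$. Write $\Gamma(m)$ for the principal congruence subgroup of level $m$ in $\mathrm{SL}_2(\mathcal O)$, and put $\Gamma=\Gamma(3)$. Let $\psi$ be the additive character of $\mathcal O/\lambda\mathcal O=\mathbb F_3$ with $\psi(1)=\omega$. Define a character $\chi$ of $\Gamma(\lambda)/\Gamma$ by
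$$
\chi\begin{pmatrix}a&b\\c&d\end{pmatrix}=\psi\Big(\frac{b-c}{\lambda}\Big).
$$

**Theorem.** *There are infinitely many Maass–Hecke cusp forms $\phi$ on $\Gamma\backslash\mathbb H^3$, with distinct Laplace eigenvalues, such that*
$$
L(\tfrac12,\mathrm{sym}^3\phi)\neq0 .
$$
*They can be chosen to satisfy $\phi(\gamma w)=\chi(\gamma)\phi(w)$ for all $\gamma\in\Gamma(\lambda)$.*

### Previous work

Ginzburg, Jiang and Rallis [GJR] proved that $L(\frac12,\mathrm{sym}^3\phi)\ne0$ whenever the period $\langle|\theta|^2,\phi\rangle$ is non-zero. Hoffstein, Jung and Lee [HJL, Theorem 1.1] proved the first assertion of the Theorem by showing that infinitely many of these periods are non-zero. Theirs is the only earlier proof of that assertion known to me. It evaluates the inner product of $|\theta|^2$ with a Poincaré series in two ways, and it uses:

- the Eisenstein series at twelve cusps and a regularised Rankin–Selberg integral;
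- lower bounds and mean value estimates for the Dedekind zeta function;
- sup-norm bounds, and Bessel asymptotics in the transition range;
- a shifted convolution sum, estimated by two-dimensional stationary phase.

Two later results concern other families. Cai, Fan and She [CFS, Theorem 1.3] combine a local multiplicity one theorem, Prasad's globalisation argument and [GJR]. They obtain infinitely many non-zero central values over any number field containing $\omega$. Their infinitude comes from varying supercuspidal components away from $3$, so the level is not fixed. Huang and Södergren [HS] prove a first moment asymptotic and quantitative non-vanishing for Maass forms on $\mathrm{SL}_2(\mathbb Z)$, using the Kuznetsov formula, two Poisson summations and stationary phase.

### What is new

The main contribution is the proof in Section 3, which uses none of the four groups of tools listed above. The prescribed character $\chi$ is a small strengthening that comes with the method. As in [HJL], we quote the criterion of [GJR] and Patterson's Fourier expansion of $\theta$. From the latter we need only the constant term and the lowest frequencies at one cusp. No lemma of [HJL] is used.

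We project $|\theta|^2$ onto $\chi$. The result $F$ is cuspidal because $-1$ is not a square modulo $3$. At height $y$ on the vertical axis, $F$ has size $y^{7/6}e^{-Ay}$, where $A=4\pi/3^{3/2}$. Every Maass cusp form for $\Gamma$ is $O(y^{1/2}e^{-Ay})$. So $F$ involves infinitely many cusp forms.

Two ideas are borrowed. The extra factor $y^{2/3}$ comes from multiplying the constant term of $\theta$ by a non-constant term, which is also the source of the main term in [HJL]. The fact that a character non-trivial at every cusp has no continuous spectrum goes back to Selberg. It is a classical counterpart of imposing a supercuspidal local component, as in [CFS]. The point here is that such a character exists at level $3$, and that $|\theta|^2$ has an easily computed component along it.

## 2. Quoted facts

Write $w=(z,y)\in\mathbb H^3=\mathbb C\times\mathbb R_{>0}$, and put
$$
e(z)=e^{2\pi i(z+\bar z)},\qquad A=\frac{4\pi}{3^{3/2}},\qquad n(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \bar n(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
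$$
The matrix $n(t)$ acts by $(z,y)\mapsto(z+t,y)$. Every cusp has the form $g\infty$ with $g\in\mathrm{SL}_2(\mathcal O)$, and we write $f_g(w)=f(gw)$. All estimates are for $y\to\infty$, uniformly in $z$. Implied constants may depend on the function being estimated.

**(a) Fourier expansions** [EGM, Chapter 3]. Suppose that $-\Delta f=(1-\nu^2)f$, that $f$ has polynomial growth as $y\to\infty$, and that $f$ is $\lambda^k\mathcal O$-periodic in $z$. Then there is an absolutely convergent expansion
$$
f(z,y)=c_0(y)+\sum_{0\neq\mu\in\lambda^{-k-1}\mathcal O}c_\mu\,yK_\nu(4\pi|\mu|y)\,e(\mu z).
$$
Recall that $K_\nu(x)\sim\sqrt{\pi/(2x)}\,e^{-x}$. Comparing each term with its value at a fixed large height shows that, for $r>0$, the terms with $|\mu|\ge r$ contribute $O(y^{1/2}e^{-4\pi ry})$. In particular,
$$
f(z,y)=c_0(y)+O\big(y^{1/2}\exp(-3^{1-k/2}Ay)\big).\tag{1}
$$
Since $3\mathcal O=\lambda^2\mathcal O$, every Maass cusp form $\phi$ for $\Gamma$ satisfies
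$$
\phi(z,y)=O(y^{1/2}e^{-Ay}).\tag{2}
$$

**(b) Cusp forms.** A function $f\in L^2(\Gamma\backslash\mathbb H^3)$ is *cuspidal* if each $f_g$, for $g\in\mathrm{SL}_2(\mathcal O)$, has mean zero over $z\in\mathbb C/3\mathcal O$ for almost all $y$. The space $L^2_{\rm cusp}$ of such functions is an orthogonal sum of finite-dimensional eigenspaces of $\Delta$ [EGM, Chapter 6].

Every ideal prime to $3$ has a unique generator $m\equiv1\pmod 3$. The Hecke operator $T_m$ is attached to the set of integral matrices of determinant $m$ that are congruent to $I$ modulo $3$. These operators are self-adjoint on $L^2_{\rm cusp}$, and they commute with each other and with $\Delta$. Their joint eigenfunctions with $\Delta$ are the Maass–Hecke cusp forms. The set defining $T_m$ is stable under conjugation by $\mathrm{SL}_2(\mathcal O)$, so $T_m$ also commutes with each map $f\mapsto f_g$.

**(c) The cubic theta function** ([K], [P]; see also [DR, §5]). Kubota's character on $\Gamma$ is
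$$
\kappa\begin{pmatrix}a&b\\c&d\end{pmatrix}=\Big(\frac cd\Big)_3,
$$
with value $1$ when $c=0$. The cubic theta function $\theta$ is the residue of the Eisenstein series attached to $\kappa$ and the cusp $\infty$. It is a Laplace eigenfunction with $\nu=1/3$, it has polynomial growth at every cusp, and $\theta(\gamma w)=\kappa(\gamma)\theta(w)$ for $\gamma\in\Gamma$.

In Patterson's normalisation, the constant term at $\infty$ is $\frac12 3^{5/2}y^{2/3}$. The six shortest non-zero frequencies are the unit multiples of $\lambda^{-3}$. The coefficient is $3^{5/2}$ at $\pm\lambda^{-3}$ and zero at the other four [P, Part I, Theorem 8.1, and Part II]. Every other non-zero frequency is at least $\sqrt3$ times as long. We divide $\theta$ by $\frac12 3^{5/2}$, so that by (a),
$$
\theta(z,y)=y^{2/3}+2\big(e(z/\lambda^3)+e(-z/\lambda^3)\big)\,yK_{1/3}(Ay)+O(y^{1/2}e^{-\sqrt3Ay}).\tag{3}
$$
Some authors use $\bar\kappa$ in place of $\kappa$. This replaces $\theta$ by $\bar\theta$, and changes neither $|\theta|^2$ nor (3).

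We also need one case of the supplement to cubic reciprocity (see [DR, §1.2]):
$$
\Big(\frac{\pm\lambda}{1+3\lambda v}\Big)_3=\psi(v)\qquad(v\in\mathcal O).\tag{4}
$$

**(d) The period criterion** [GJR]. *If $\phi$ is a Maass–Hecke cusp form on $\Gamma\backslash\mathbb H^3$ and*
$$
\langle|\theta|^2,\phi\rangle=\int_{\Gamma\backslash\mathbb H^3}|\theta|^2\,\bar\phi\;dV\neq0,
$$
*then $L(\frac12,\mathrm{sym}^3\phi)\neq0$.*

This is the classical form of the criterion, as used in [HJL]. We do not need a converse. The integral converges because $\phi$ decays exponentially at every cusp.

## 3. Proof of the Theorem

The map $I+\lambda X\mapsto X\bmod\lambda$ is a homomorphism from $\Gamma(\lambda)$ to the additive group of trace-zero $2\times2$ matrices over $\mathbb F_3$. Its kernel is $\Gamma$. In particular, $\chi$ is indeed a character of $\Gamma(\lambda)/\Gamma$.

Put $h=\mathrm{diag}(\omega,\omega^{-1})\in\Gamma(\lambda)$. The images of $\bar n(\lambda)$, $n(\lambda)$ and $h$ form a basis of the trace-zero matrices. So $\Gamma(\lambda)/\Gamma$ has the $27$ representatives
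$$
\gamma=\bar n(c\lambda)\,n(b\lambda)\,h^k\quad(b,c,k\in\{0,\pm1\}),\qquad\text{with }\ \chi(\gamma)=\omega^{b-c}.\tag{5}
$$
Since $|\theta|^2$ is $\Gamma$-invariant, we may define
$$
F(w)=\frac1{27}\sum_{\gamma\in\Gamma(\lambda)/\Gamma}\overline{\chi(\gamma)}\,|\theta(\gamma w)|^2 .
$$
This function is continuous and obeys the transformation law
$$
f(\gamma w)=\chi(\gamma)f(w)\qquad(\gamma\in\Gamma(\lambda)).\tag{6}
$$
Let $V$ be the space of all $f\in L^2(\Gamma\backslash\mathbb H^3)$ satisfying (6).

Both lemmas below use the following identity. If $g\in\mathrm{SL}_2(\mathcal O)$ has first column $(p,q)^{\mathsf T}$, then
$$
g\,n(t)\,g^{-1}=\begin{pmatrix}1-pqt&p^2t\\-q^2t&1+pqt\end{pmatrix}.\tag{7}
$$

**Lemma 1.** *We have $V\subset L^2_{\rm cusp}$ and $F\in V$.*

*Proof.* Let $f$ satisfy (6), and let $g\in\mathrm{SL}_2(\mathcal O)$. Taking $t=\lambda$ in (7) gives
$$
f_g(z+\lambda,y)=\zeta f_g(z,y),\qquad \zeta=\psi(p^2+q^2).\tag{8}
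$$
The entries $p,q$ are not both divisible by $\lambda$, and $-1$ is not a square in $\mathbb F_3$. Hence $\zeta\ne1$. The mean of $f_g$ over $\mathbb C/3\mathcal O$ is unchanged by translation, so it is zero. This proves $V\subset L^2_{\rm cusp}$.

It remains to show that $F$ is square-integrable. Since $\Gamma$ is normal in $\mathrm{SL}_2(\mathcal O)$ and $\kappa^3=1$, every $\theta_g$ is $9\mathcal O$-periodic. By (1), it equals a function of $y$ alone, of polynomial growth, plus an exponentially small error. The same is then true of every $|\theta_g|^2$, and hence of every $F_g$. By (8),
$$
(\zeta-1)F_g(z,y)=F_g(z+\lambda,y)-F_g(z,y)\longrightarrow0 .
$$
Thus $F$ tends to zero at every cusp, and so is bounded. As $\Gamma\backslash\mathbb H^3$ has finite volume, $F\in V$. $\square$

**Lemma 2.** *As $y\to\infty$,*
$$
F(0,y)=\tfrac43\,y^{5/3}K_{1/3}(Ay)+o(e^{-Ay}).
$$
*In particular, $F(0,y)\sim Cy^{7/6}e^{-Ay}$ for a constant $C>0$.*

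*Proof.* The rotation $h$ fixes $(0,y)$. So (5) gives
$$
F(0,y)=\frac19\sum_{b,c\in\{0,\pm1\}}\omega^{c-b}\,\big|\theta_{\bar n(c\lambda)}(b\lambda,y)\big|^2 .\tag{9}
$$

*The terms with $c=\pm1$.* Put $g=\bar n(c\lambda)$, and let $0\ne u\in\mathcal O$. By (7), the matrix $g\,n(3u)\,g^{-1}\in\Gamma$ has bottom row $(9u,d)$, where $d=1+3c\lambda u$. We have $9u=c\lambda(1-d)\equiv c\lambda\pmod d$. By (4), the value of $\kappa$ on this matrix is $\psi(cu)$. Therefore
$$
\theta_g(z+3u,y)=\psi(cu)\,\theta_g(z,y).
$$
Taking $u\in\lambda\mathcal O$ shows that $\theta_g$ is $\lambda^3\mathcal O$-periodic. Taking $u=1$ shows that its constant term vanishes. Now (1) with $k=3$ gives
$$
|\theta_g(z,y)|^2=O(ye^{-2Ay/\sqrt3})=o(e^{-Ay}),
$$
because $2>\sqrt3$.

*The terms with $c=0$.* We have $e(b\lambda/\lambda^3)=e(-b/3)=\omega^b$. So (3) gives
$$
|\theta(b\lambda,y)|^2=y^{4/3}+4(\omega^b+\omega^{-b})\,y^{5/3}K_{1/3}(Ay)+o(e^{-Ay}).
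$$
Multiply by $\frac19\omega^{-b}$ and sum over $b$. Since $\sum_b\omega^{-b}=\sum_b\omega^{-2b}=0$, the result is $\frac43y^{5/3}K_{1/3}(Ay)+o(e^{-Ay})$. Together with (9) and the first case, this proves the lemma. $\square$

**End of the proof.** By Lemma 1, $V$ is the $\chi$-eigenspace of the finite group $\Gamma(\lambda)/\Gamma$ acting on $L^2_{\rm cusp}$. This action commutes with $\Delta$ and the Hecke operators. By (b), $V$ therefore has an orthonormal basis $\{\phi_j\}$ of Maass–Hecke cusp forms. Since $F\in V$,
$$
F=\sum_j\langle F,\phi_j\rangle\,\phi_j\qquad\text{in }L^2 .
$$
Suppose that only finitely many coefficients are non-zero. Then both sides are continuous, so they agree pointwise. By (2), $F(0,y)=O(y^{1/2}e^{-Ay})$, which contradicts Lemma 2. Hence $\langle F,\phi_j\rangle\ne0$ for infinitely many $j$.

By (6), $\overline{\chi(\gamma)\phi_j(w)}=\overline{\phi_j(\gamma w)}$. Each $\gamma\in\Gamma(\lambda)$ acts as an isometry of $\Gamma\backslash\mathbb H^3$, so
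$$
\langle F,\phi_j\rangle=\frac1{27}\sum_{\gamma\in\Gamma(\lambda)/\Gamma}\int_{\Gamma\backslash\mathbb H^3}|\theta(\gamma w)|^2\,\overline{\phi_j(\gamma w)}\,dV=\langle|\theta|^2,\phi_j\rangle .
$$
By (d), $L(\frac12,\mathrm{sym}^3\phi_j)\neq0$ for infinitely many $j$. Each Laplace eigenvalue has finite multiplicity, so infinitely many distinct eigenvalues occur. $\blacksquare$

**Remark.** The proof shows that the period is not identically zero on infinitely many Laplace eigenspaces of $L^2_{\rm cusp}$. Hence every orthonormal Maass–Hecke basis of $L^2_{\rm cusp}$, whether or not it is adapted to $\chi$, contains infinitely many forms with $L(\frac12,\mathrm{sym}^3\phi)\ne0$.
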